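\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
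\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}

\title{Semiclassical limit of the Yang--Mills measure\\
on oriented surfaces with arbitrary boundary holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the small area limit of the Yang--Mills measure for every
compact oriented surface, compact connected structure group,
topological sector and choice of boundary conjugacy classes.
The limit is the normalized symplectic volume on the space of
minimizers of the action, even if all flat connections are reducible
or none exists. The convergence is uniform in the boundary data.
The main step is a theorem in symplectic geometry: the normalized
Liouville measures of the singular reduced spaces of a compact
Hamiltonian or quasi-Hamiltonian manifold vary continuously over the
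whole closed moment polytope.
\end{abstract}

\section{Introduction}

Two-dimensional Yang--Mills theory attaches to a compact Lie group $G$
and a compact surface of area $t$ a probability measure on connections
modulo gauge. It was constructed, as the law of a family of holonomies,
by Driver \cite{dr}, Sengupta \cite{se97} and L\'evy \cite{le03}.
Letting $t\searrow 0$ is the semiclassical limit of the theory.
On a closed oriented surface of genus $g$, the essential part of the
measure is
\[
Z_t^{-1}\,p_t\bigl([a_1,b_1]\cdots[a_g,b_g]\bigr)\,
da_1db_1\cdots da_gdb_g ,
\]
where $p_t$ is the heat kernel of $G$. Laplace's principle shows that
the mass moves to the flat connections, but not how it is shared among
them. Witten's computation of the volumes of moduli spaces \cite{wi}
suggests that the limit is the symplectic volume of Atiyah, Bott and
Goldman \cite{ab,go}. The problem is to decide in what generality this
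is true.

For closed surfaces of genus $g\ge2$ and semisimple groups, the limit
was identified by Forman \cite{fo} and Sengupta \cite{se03}.
Sengupta also treated the sphere \cite{se92}, and the torus for $SU(2)$
and $SO(3)$ \cite{se95}. Recently Dang and Nohra \cite{dn} covered all
closed oriented surfaces for $SU(N)$, with a separate argument for the
torus, and obtained convergence in a space of distributional
connections. Surfaces with boundary were studied by Liu \cite{liu} and
by Becker and Sengupta \cite{bs}. Alekseev, Meinrenken and Woodward
\cite[Theorem 4.1]{amw} proved the volume formula for singular quotients,
provided that the level set contains points with finite stabilizer.

To our knowledge, no general result is available without such a
hypothesis. It does fail in genus $0$ and $1$. All flat connections may
be reducible, and $Z_t$ may tend to $0$ or to $\infty$. One then has a
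Laplace integral that is degenerate along a singular set of minima, and
such integrals often concentrate on the singularities. In genus $0$ the
boundary conditions may also exclude flat connections altogether.

We solve the problem for all compact oriented surfaces and all boundary
conditions. The limit always exists, and it is always the normalized
symplectic volume of the top stratum of the space of minimizers.
The convergence is uniform in the boundary conjugacy classes, although
the dimension of this space jumps as they vary. When flat connections
exist, we also find the exact order of $Z_t$.

These results come from a statement about an arbitrary moment map on a
compact manifold (Theorem \ref{thm.cond}). If Liouville measure is
conditioned, in any invariant way, on the moment map being close to a
given orbit, then it converges modulo $G$ to the normalized Liouville
measure of the reduced space. No regularity of the level is needed.
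Integrals with scaled weights at singular levels have been analyzed by
desingularization and stationary phase; see Ramacher \cite{ra} and,
for circle actions, Delarue and Ramacher \cite{dera}.
Our argument allows arbitrary weights and has two parts.
First, an integration by parts along the fibers of the moment map shows
that no mass accumulates on singular strata. The vector field we use is
the gradient of $\log|P|$, where $P$ is an invariant holomorphic
polynomial on a symplectic slice. Second, invariance under Hamiltonian
flows identifies the limit on the top stratum.

Section \ref{sec.result} contains the definitions and the main result,
Theorem \ref{thm.main}. Section \ref{sec.sympl} collects the facts we
need on moment maps, and Section \ref{sec.gen} describes the measure and
the minimizers in terms of generators. In Section \ref{sec.cond} we
state the theorem on conditioned Liouville measures and deduce the main
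result from it. The two parts of its proof occupy Sections
\ref{sec.sing} and \ref{sec.ident}; the partition function is treated at
the end of the latter. Appendix \ref{sec.app} deals with groups that are
not simply connected.

The conventions below are in force everywhere.
\begin{itemize}
\item
$G$ is a compact connected Lie group. Its Lie algebra $\fg$ carries an
invariant inner product, which identifies $\fg$ with $\fg^*$. We write
$|u|$ for the Riemannian distance from $e$ to $u\in G$, and $\vol$ for
Riemannian volume. Haar measure has total mass one.
\item
$p_t$ is the kernel of $e^{t\Delta/2}$ with respect to Haar measure.
It is a positive class function. Varadhan's formula says that
\begin{equation}\label{eq.var}
\lim_{t\searrow0} t\log p_t(u)=-|u|^2/2
\qquad\mbox{uniformly on $G$}
\end{equation}
(see \cite[Chapter 5]{hsu}).
\item
If $G$ is simply connected, $\fA$ is the closed fundamental alcove and
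$C(\lambda)$ is the conjugacy class of $\exp\lambda$. Each $u\in G$ lies
in $C(q(u))$ for a unique $q(u)\in\fA$, and $q$ is continuous.
\item
$G_x$ is the stabilizer of a point $x$ and $\fg_x$ is its Lie algebra.
The open ball of radius $R$ about $0$ in a Euclidean space $E$ is
$B_E(R)$. Convergence of measures means weak convergence.
\end{itemize}

\section{Setting and main result}\label{sec.result}

In this section $G$ is simply connected. Let $\Sigma$ be a compact
connected oriented surface of area one and genus $g\ge0$, with oriented
boundary circles $\gamma_1,\dots,\gamma_r$, $r\ge0$.
Let $\bG=(\bV,\bE)$ be a finite connected graph embedded in $\Sigma$.
We assume that it contains $\partial\Sigma$ and that its faces
$F_1,\dots,F_k$ are open discs. Their areas are denoted by
$s_1,\dots,s_k>0$.

Orient the edges. A configuration $u\in G^{\bE}$ assigns to every edge
path $\gamma$ a holonomy $u(\gamma)$, the ordered product along
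$\gamma$. The space of gauge classes is the compact metrizable space
\[
\cA=G^{\bE}/G^{\bV}\cong \operatorname{Hom}(\pi_1(\bG),G)/G .
\]
A boundary condition is a point $\al=(\al_1,\dots,\al_r)\in\fA^r$.
Let $\cA(\al)\subset\cA$ be the set where $u(\gamma_j)\in C(\al_j)$ for
all $j$.

Choose one edge in each $\gamma_j$. The variables on the remaining edges
and the $u(\gamma_j)$ determine $u$. Let them be independent, the former
with Haar distribution and $u(\gamma_j)$ with the invariant distribution
on $C(\al_j)$. We call $U_\al$ the resulting law on $\cA$.
The Yang--Mills measure of area $t>0$ is given by the Driver--Sengupta
formula
\begin{equation}\label{eq.DS}
\bP_{t,\al}(du)=\frac1{Z_{t,\al}}\prod_{i=1}^k
p_{ts_i}\bigl(u(\partial F_i)\bigr)\,U_\al(du).
\end{equation}
It is the law of the holonomies along $\bG$ under the continuum measure
\cite{se97,le03}. The corresponding action is
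\[
S(u)=\frac12\sum_{i=1}^k\frac{|u(\partial F_i)|^2}{s_i},
\]
and $\cY(\al)$ denotes the set of minimizers of $S$ on $\cA(\al)$.

Removing a small disc from each face leaves a surface of genus $g$ with
$r+k$ boundary circles, which retracts onto $\bG$. Hence $\pi_1(\bG)$
has generators $a_i,b_i,c_j,l_i$ with the single relation
\begin{equation}\label{eq.rel}
[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_r=l_1\cdots l_k ,
\end{equation}
where $c_j$ is freely homotopic to $\gamma_j$ and $l_i$ to
$\partial F_i$. We fix such generators and use the same letters for
their holonomies. Put $x=(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r)$, and let
$\Phi(x)$ be the left side of \eqref{eq.rel}. Reading off $x$ defines a
continuous map $\pr\colon\cA\to G^{2g+r}/G$. Set
\begin{align*}
M(\al)&=G^{2g}\times C(\al_1)\times\dots\times C(\al_r),\\
\cM(\al,\lambda)&=\{x\in M(\al)\mid \Phi(x)\in C(\lambda)\}/G,
\qquad\lambda\in\fA .
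\end{align*}
Thus $\cM(\al,0)$ is the moduli space of flat connections on $\Sigma$
with boundary condition $\al$. In general $\cM(\al,\lambda)$ is the
moduli space with one additional hole, around which the holonomy lies in
$C(\lambda)$.

As we recall in Section \ref{sec.sympl}, the set $\cP(\al)$ of those
$\lambda$ for which $\cM(\al,\lambda)\neq\emptyset$ is a convex
polytope. Let $\xi(\al)$ be its point nearest to $0$. So $\xi(\al)=0$
exactly when flat connections exist. For $\lambda\in\cP(\al)$, the space
$\cM(\al,\lambda)$ has a connected open dense stratum, which carries the
Atiyah--Bott--Goldman symplectic form. The dimension and the finite
symplectic volume of this stratum are denoted by
$\dim\cM(\al,\lambda)$ and $\Vol\cM(\al,\lambda)$; a point has volume
one. Let $m_{\al,\lambda}$ be the normalized symplectic volume, viewed as
a probability measure on $G^{2g+r}/G$.

\begin{theorem}\label{thm.main}
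{\rm (i)} For every $\al\in\fA^r$, the minimum of $S$ on $\cA(\al)$ is
$|\xi(\al)|^2/2$, and $\pr$ maps $\cY(\al)$ homeomorphically onto
$\cM(\al,\xi(\al))$.

\noindent
{\rm (ii)} Let $\bP_{0,\al}$ be the probability measure on $\cY(\al)$
that corresponds to $m_{\al,\xi(\al)}$. Then
$(t,\al)\mapsto\bP_{t,\al}$ is continuous on $[0,1]\times\fA^r$.
In particular, for every $f\in C(\cA)$,
\[
\lim_{t\searrow0}\ \sup_{\al\in\fA^r}
\Bigl|\int f\,d\bP_{t,\al}-\int f\,d\bP_{0,\al}\Bigr|=0 .
\]
\end{theorem}

The uniformity rests on the following property of the moduli spaces.

\begin{theorem}\label{thm.abg}
The map $(\al,\lambda)\mapsto m_{\al,\lambda}$ is continuous on the
compact set $\{(\al,\lambda)\in\fA^r\times\fA\mid\lambda\in\cP(\al)\}$.
\end{theorem}

We also obtain a form of Witten's volume formula that does not require
irreducible connections.

\begin{theorem}\label{thm.Z}
Assume $\xi(\al)=0$, and let
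\[
\kappa=\dim\cM(\al,0)-\bigl(\dim M(\al)-2\dim G\bigr)
\]
be the actual dimension of the moduli space minus its expected
dimension. Then
\[
\lim_{t\searrow0}t^{\kappa/4}Z_{t,\al}=c(\al)\,\Vol\cM(\al,0),
\]
with the constant $c(\al)\in(0,\infty)$ given in \eqref{eq.const}.
\end{theorem}

\begin{remark}
We shall see that a minimizer has $l_i=\exp(s_iX)$, where $X\in\fg$ is
conjugate to $\xi(\al)$ and is fixed by all holonomies. This is the
description, due to Atiyah and Bott \cite{ab}, of a connection with
covariantly constant curvature. The case $\xi(\al)\ne0$ occurs, for
instance, when $g=0$ and $|\al_1|>|\al_2|+\dots+|\al_r|$.
Being a limit, $\bP_{0,\al}$ does not depend on the choice of generators.
\end{remark}

\begin{remark}
Let $\Sigma$ be the torus. Commuting elements of $G$ lie in a common
maximal torus $T$, and the symplectic form is translation invariant on
$T\times T$. So the limit is the image of Haar measure on $T\times T$,
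and $\kappa=2\dim T$. For $SU(2)$ and $SU(N)$ this agrees with
\cite{se95,dn}.
\end{remark}

\begin{remark}
Theorem \ref{thm.main} concerns holonomies, hence joint laws of Wilson
loops. We do not consider the distributional topologies of \cite{dn}.
Nor do we treat non-orientable surfaces, whose moduli spaces are not
symplectic.
\end{remark}

\section{Preliminaries from symplectic geometry}\label{sec.sympl}

The material in this section is known. Let $M$ be a compact connected
$G$-manifold with an invariant $2$-form $\omega$ and an equivariant map
$\Phi$. We consider two cases at once.
\begin{itemize}
\item[(H)]
$\omega$ is symplectic and $\Phi\colon M\to\fg$ is a moment map.
Here $\fA$ denotes the closed positive Weyl chamber, and $q(X)$ is the
point of $\fA$ conjugate to $X$. We put $u_\lambda(X)=\lambda+X$.
\item[(Q)]
$G$ is simply connected and $(M,\omega,\Phi\colon M\to G)$ is
quasi-Hamiltonian in the sense of \cite[Definition 2.2]{amm}.
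We put $u_\lambda(X)=\exp\lambda\,\exp X$.
\end{itemize}
In both cases let
\[
\Psi=q\circ\Phi,\qquad \cP=\Psi(M),\qquad
M_\lambda=\Psi^{-1}(\lambda)/G\subset M/G .
\]
We use the following facts. In case (H) they are classical \cite{gs,ki}.
\begin{enumerate}
\item[{\bf (a)}]
$\cP$ is a convex polytope, and $M_\lambda$ is connected for every
$\lambda\in\cP$ (\cite{mw}, \cite[Section 7]{amm}).
\item[{\bf (b)}]
$M$ carries a Liouville measure $\Lambda$ with a smooth positive density.
It is preserved by $G$ and by every diffeomorphism that preserves
$\omega$ and $\Phi$. In case (Q), at points where $\Phi=e$, its density
is $|\omega^n/n!|$, where $2n=\dim M$ (\cite[Theorem 3.1]{amw}).
\item[{\bf (c)}]
For every invariant $f\in C^\infty(M)$ there is an invariant vector
field $X_f$ with $\iota(X_f)\omega=df$ whose flow preserves $\omega$ and
$\Phi$ (\cite[Proposition 4.6]{amm}).
\item[{\bf (d)}]
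In case (Q), the image of $\Phi^{-1}d\Phi$ at $x$ is $\fg_x^\perp$
(\cite[Proposition 4.1]{amm}).
\item[{\bf (e)}]
Let $\lambda\in\cP$, and let $L$ be the stabilizer of $u_\lambda(0)$.
It is connected. For small $\ve>0$, the set
$Y=\Phi^{-1}(u_\lambda(B_\fl(\ve)))$ is a submanifold, and
$G\times_LY\to M$ is a diffeomorphism onto a neighborhood of
$\Psi^{-1}(\lambda)$. The map $\Phi_Y\colon Y\to\fl$ defined by
$\Phi=u_\lambda(\Phi_Y)$ is a moment map for an $L$-invariant symplectic
form on $Y$. This form equals $\omega|_Y$ at the points of
$\Phi_Y^{-1}(0)=Y\cap\Psi^{-1}(\lambda)$
(\cite[Section 7 and Remark 3.3]{amm}).
\end{enumerate}

Call $y\in\Psi^{-1}(\lambda)$ \emph{principal} if all nearby points of
$\Psi^{-1}(\lambda)$ have stabilizers conjugate to $G_y$.
By the slice theorem, nearby stabilizers are conjugate to subgroups of
$G_y$. A compact Lie group is not isomorphic to a proper closed subgroup
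of itself, so ``conjugate'' may be replaced by ``isomorphic'' in this
definition.

By {\bf (a)} and {\bf (e)}, $M_\lambda=\Phi_Y^{-1}(0)/L$ is a connected
symplectic quotient. The theory of Sjamaar and Lerman
\cite[Sections 2, 3 and 5]{sl} gives the following.
\begin{enumerate}
\item[{\bf (f)}]
The principal orbits form a connected open dense subset
$M_\lambda^{\rm pr}$ of $M_\lambda$. It is a symplectic manifold of
finite volume, with the form induced by the restriction of $\omega$ to
the principal points of $\Phi^{-1}(u_\lambda(0))$.
\end{enumerate}
Let $m_\lambda$ be the normalized Liouville measure of
$M_\lambda^{\rm pr}$, viewed as a measure on $M/G$.

A unitary module $W$ of a compact group $H$ has the symplectic form
$\la i\,\cdot,\cdot\ra$, where $\la\cdot,\cdot\ra$ is the real inner
product. Its moment map $\mu\colon W\to\fh$ is quadratic and satisfies
\begin{equation}\label{eq.mu}
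d\la\mu,X\ra_w(w')=\la iXw,w'\ra,\qquad X\in\fh,\quad w,w'\in W,
\end{equation}
up to a sign convention which plays no role. Applying the
Marle--Guillemin--Sternberg normal form \cite[Section 2]{sl} to the
manifold $Y$ in {\bf (e)}, we get the following local model.

\begin{lemma}\label{lem.model}
Let $\Phi(y)=u_\lambda(0)$ and $H=G_y$, and let $\fm$ be the orthogonal
complement of $\fh$ in $\fl$. There are unitary $H$-modules $V$ and $W$,
with $V$ trivial and $W^H=\{0\}$, such that a neighborhood of $G\cdot y$
is equivariantly diffeomorphic to a neighborhood of the zero section of
$G\times_H(\fm\times V\times W)$, with $y=[e,0,0,0]$. For small $R>0$,
the following hold on
\[
\cN=G\times_H\bigl(B_\fm(R)\times B_V(R)\times B_W(R)\bigr).
\]
\begin{enumerate}
\item[{\rm (i)}]
$\Phi[e,\eta,v,w]=u_\lambda(\eta+\mu(w))$, and
$\cN\cap\Psi^{-1}(\lambda)=\{\eta=0,\ \mu(w)=0\}$.
\item[{\rm (ii)}]
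The pull-back of $\omega$ to
$L/H\times B_V(R)=\{[h,0,v,0]\mid h\in L,\ |v|<R\}$ is the symplectic
form of $V$.
\item[{\rm (iii)}]
With respect to Riemannian volume on $G/H$ times Lebesgue measure on the
fibers, $\Lambda$ has a smooth density $\rho(\eta,v,w)$ that is bounded
above and below by positive constants. If $\lambda=0$, then
$\rho(0,v,0)=1$.
\end{enumerate}
\end{lemma}

The last assertion follows from {\bf (b)}: if $\lambda=0$, the model form
at $[e,0,v,0]$ is the direct sum of the standard forms of
$\fm\oplus\fm^*$, $V$ and $W$.

The stabilizer of $[e,0,v,w]$ is $H_w$, which equals $H$ only for $w=0$.
Since $\mu^{-1}(0)$ is a cone,
\begin{equation}\label{eq.princ}
\mbox{$y$ is principal}\quad\Longleftrightarrow\quad
\mu^{-1}(0)=\{0\}.
\end{equation}
In this case $v\in B_V(R)$ is a Darboux chart of $M_\lambda^{\rm pr}$.
Note that $H$ may have positive dimension and $W$ may be nonzero.

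Our main example is $M(\al)$ with the map $\Phi$ of Section
\ref{sec.result}. It is the fusion product of $g$ internally fused
doubles and $r$ conjugacy classes, hence is of type (Q).
Its reduced spaces are the $\cM(\al,\lambda)$, with the
Atiyah--Bott--Goldman form \cite[Sections 6 and 9]{amm}.
Fusion preserves Liouville measure, and the Liouville measure of
$G^{2g}$ is a Haar measure \cite{amw}. So the Liouville measure of
$M(\al)$ is a constant multiple of $\sigma_\al$, the product of the
invariant probability measures on the factors.

\section{The measure and the minimizers in terms of generators}
\label{sec.gen}

We return to the setting of Section \ref{sec.result}. By \eqref{eq.rel},
the generators other than $l_k$ are a free basis of $\pi_1(\bG)$.
Thus $\cA=(G^{2g+r}\times G^{k-1})/G$, with coordinates
$(x,l_1,\dots,l_{k-1})$. The next lemma is standard (compare
\cite[Section 2.4]{le10}), and we include a short proof.

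\begin{lemma}\label{lem.gen}
$U_\al$ is the image of $\sigma_\al(dx)\,dl_1\cdots dl_{k-1}$.
Consequently $Z_{t,\al}=\int p_t(\Phi)\,d\sigma_\al$, and
$\pr_*\bP_{t,\al}$ is the image of
$Z_{t,\al}^{-1}\,p_t(\Phi)\,\sigma_\al$.
\end{lemma}

\begin{proof}
Under Haar measure on $G^{\bE}$, the holonomies along the free basis
given by a spanning tree are independent and Haar distributed. Any two
free bases differ by Nielsen moves, and these preserve product Haar
measure. So the same holds for our basis. Therefore the two families in
the first assertion disintegrate the same measure on $\cA$ over the same
map $(q(c_j))_j\colon\cA\to\fA^r$. They agree for almost every $\al$ with
respect to a measure of full support. Both are continuous in $\al$, so
they agree for every $\al$. The remaining assertions follow from
$p_{ts_1}*\dots*p_{ts_k}=p_t$.
\end{proof}

We call $X\in\fg$ a \emph{shortest logarithm} of $u\in G$ if $\exp X=u$
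and $|X|=|u|$.

\begin{lemma}\label{lem.log}
Every shortest logarithm of $u$ is conjugate to $q(u)$. In particular
$|u|=|q(u)|$, and the shortest logarithms of $u$ form one orbit of the
centralizer of $u$.
\end{lemma}

\begin{proof}
Conjugate a shortest logarithm to a vector $X$ in the closed positive
chamber. If $X\notin\fA$, some wall of $\fA$ strictly separates $X$ from
$0$. The reflection of $X$ in this wall is shorter than $X$, and its
exponential is conjugate to $\exp X$. This is impossible, so $X=q(u)$.
Finally, an element that conjugates one logarithm of $u$ to another
commutes with $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} {\rm (i)}]
Write $\xi=\xi(\al)$. Since $\sum s_i=1$, the Cauchy--Schwarz inequality,
the triangle inequality and Lemma \ref{lem.log} give
\[
2S=\sum_i\frac{|l_i|^2}{s_i}\ \ge\ \Bigl(\sum_i|l_i|\Bigr)^2
\ \ge\ |\Phi(x)|^2=|\Psi(x)|^2\ \ge\ |\xi|^2
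\qquad\mbox{on $\cA(\al)$.}
\]
Suppose that equality holds throughout. Then $\Psi(x)=\xi$, because
$\cP(\al)$ is convex. Join $l_1\cdots l_{i-1}$ to $l_1\cdots l_i$ by a
minimizing geodesic run in time $s_i$. The concatenation has constant
speed and minimizes length, so it is $\tau\mapsto\exp\tau X$ for some
$X$. Thus
\begin{equation}\label{eq.min}
\Psi(x)=\xi,\qquad l_i=\exp(s_iX),\qquad
\mbox{$X$ is a shortest logarithm of $\Phi(x)$.}
\end{equation}
Conversely, \eqref{eq.min} implies \eqref{eq.rel} and $2S=|\xi|^2$.
This gives the minimum and shows that $\pr$ maps $\cY(\al)$ onto
$\cM(\al,\xi)$.

By compactness it remains to prove injectivity. It suffices to show that,
if $\Psi(x)=\xi$, then $G_x$ acts transitively on the shortest logarithms
of $\Phi(x)$. We may assume $\xi\ne0$.

We claim that every shortest logarithm $X$ lies in $\fg_x$. Otherwise,
by {\bf (d)}, there is a curve $x_\tau$ in $M(\al)$ with
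$\Phi(x_\tau)=\Phi(x)\exp(\tau X'+O(\tau^2))$ and $\la X,X'\ra<0$.
Fix a small $\ve>0$. The function $|\cdot|$ is smooth near $\exp\ve X$,
and its left-trivialized gradient at that point is $X/|X|$. Hence
\[
|\Phi(x_\tau)|\le(1-\ve)|X|+\bigl|\exp(\ve X)\exp(\tau X'+O(\tau^2))\bigr|
=|\xi|+\tau\frac{\la X,X'\ra}{|X|}+O(\tau^2).
\]
For small $\tau>0$ this contradicts the definition of $\xi$.

Let $L$ be the centralizer of $\Phi(x)$, which is connected. By Lemma
\ref{lem.log} the shortest logarithms form an $L$-orbit in $\fl$, so
their span $\fa$ is an ideal of $\fl$. The complementary ideal commutes
with $\fa$. Therefore the connected subgroup with Lie algebra $\fa$ is
already transitive on this orbit. By the claim, this subgroup lies in
$G_x$.
\end{proof}

\section{Convergence of conditioned Liouville measures}\label{sec.cond}

We now state the general theorem behind our results. For a measure $\nu$
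on $M$, we write $\bar\nu$ for its image on $M/G$.

\begin{theorem}\label{thm.cond}
Let $M$ be a compact connected manifold of type {\rm (H)} or {\rm (Q)}.

\noindent
{\rm (i)} Let $\varphi_n\ge0$ be Borel functions on $\cP$ such that the
$\nu_n=\varphi_n(\Psi)\,\Lambda$ are probability measures. If
$\Psi_*\nu_n\to\delta_\lambda$ for some $\lambda\in\cP$, then
$\bar\nu_n\to m_\lambda$.

\noindent
{\rm (ii)} The map $\lambda\mapsto m_\lambda$ is continuous on the closed
polytope $\cP$, and
\begin{equation}\label{eq.disint}
\bar\Lambda=\int_{\cP}m_\lambda\,(\Psi_*\Lambda)(d\lambda).
\end{equation}
\end{theorem}

\begin{remark}
Compactness of the group is essential. On a closed symplectic surface,
condition the area measure on a Morse function being close to a saddle
value. The conditioned measures are invariant under the Hamiltonian flow,
but they concentrate on the saddle points, since $\{|xy|<\ve\}$ has area
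of order $\ve\log(1/\ve)$ in any disc about the origin.
\end{remark}

Part (i) is proved in Sections \ref{sec.sing} and \ref{sec.ident}.
In the rest of this section we draw its consequences.

\begin{proof}[Proof that {\rm (i)} implies {\rm (ii)}]
The measure $D=\Psi_*\Lambda$ has support $\cP$. Fix $f\in C(M/G)$ and
put $F(\lambda)=\int f\,dm_\lambda$. Let $\hat F(\Psi)$ be a Borel version
of the conditional expectation of $f$ given $\Psi$ under $\Lambda$.

Fix $\ve>0$. Every $\lambda\in\cP$ has an open neighborhood $O_\lambda$
in $\cP$ on which $|\hat F-F(\lambda)|\le\ve$ holds $D$-almost everywhere.
Indeed, otherwise there are Borel sets $A_n$ of positive measure, within
distance $1/n$ of $\lambda$, on each of which $\hat F-F(\lambda)$ has
constant sign and modulus greater than $\ve$. Then
$\varphi_n={\bf 1}_{A_n}/D(A_n)$ contradicts (i).

If $\lambda'\in O_\lambda$, then $D(O_\lambda\cap O_{\lambda'})>0$, so
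$|F(\lambda)-F(\lambda')|\le2\ve$. Hence $F$ is continuous.
Covering $\cP$ by finitely many $O_\lambda$, we also get
$|\hat F-F|\le3\ve$ almost everywhere. Thus $\hat F=F$ almost everywhere,
which gives \eqref{eq.disint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.abg}]
We realize all the $\cM(\al,\lambda)$ as reduced spaces of one manifold.
By \cite[Remark 3.2]{amm}, the double $G\times G$ is a quasi-Hamiltonian
$G\times G$-manifold. In coordinates $(u,v)$, the element $(h_0,h_1)$
acts by $(h_0uh_1^{-1},h_1vh_1^{-1})$, and the moment map is
$(uvu^{-1},v^{-1})$. For fixed $v$ its $2$-form restricts to
$\frac12\la\Ad_v u^{-1}du,u^{-1}du\ra$. This is the pull-back, under
$u\mapsto uvu^{-1}$, of the $2$-form of the conjugacy class of $v$
\cite[proof of Proposition 3.1]{amm}.

In the fusion product that defines $M(\al)$, replace each $C(\al_j)$ by a
double, fused along its first factor. We obtain a $G\times G^r$-manifold
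$N=G^{2g}\times(G\times G)^r$ of type (Q), with moment map
\[
\bigl(\Phi(x),v_1^{-1},\dots,v_r^{-1}\bigr),\qquad
\mbox{where } c_j=u_jv_ju_j^{-1}.
\]
The map $N\to G^{2g+r}$ given by $x$ is the quotient by the free action
of $G^r$. It identifies $N/(G\times G^r)$ with $G^{2g+r}/G$. It also
identifies the reduced space of $N$ at $(\lambda,\al^*)$ with
$\cM(\al,\lambda)$, where $\al_j^*=q(\exp(-\al_j))$.

This map is open and induces isomorphisms of stabilizers, so principal
points correspond to each other. Its restriction to
$\{v_j=\exp\al_j\mbox{ for all }j\}$ is a submersion onto $M(\al)$ that
pulls the $2$-form of $M(\al)$ back to that of $N$. Indeed, this holds
for each factor, and the fusion terms depend only on the $a_i,b_i,c_j$.
So the reduced symplectic forms agree, and $m_{\al,\lambda}$ is the
measure $m_{(\lambda,\al^*)}$ of $N$. Now apply Theorem
\ref{thm.cond} (ii) to $N$.
\end{proof}

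\begin{proof}[Proof of Theorem \ref{thm.main} {\rm (ii)}]
Continuity for $t>0$ is clear from \eqref{eq.DS}. We show that
\begin{equation}\label{eq.seq}
\bP_{t_n,\al_n}\to\bP_{0,\al}\qquad
\mbox{whenever $t_n>0$, $t_n\to0$ and $\al_n\to\al$ in $\fA^r$.}
\end{equation}

Let $\Omega=G^{2g}\times G^r\times G^{k-1}$, with Haar measure. Writing
$c_j=h_j(\exp\al_j)h_j^{-1}$ defines a continuous map
$\Theta\colon\Omega\times\fA^r\to\cA$ with $\Theta(\Omega,\al)=\cA(\al)$.
By Lemma \ref{lem.gen}, \eqref{eq.var} and uniform continuity,
$\bP_{t_n,\al_n}$ is the image under $\Theta(\cdot,\al_n)$ of a
probability measure on $\Omega$ with density proportional to
\[
\exp\bigl(-t_n^{-1}\{S(\Theta(\cdot,\al))+o(1)\}\bigr),
\]
where $o(1)$ is uniform on $\Omega$. Nonempty open sets have positive
Haar measure. Hence these measures concentrate on the minimizers of
$S(\Theta(\cdot,\al))$, and every limit point of $\bP_{t_n,\al_n}$ is
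carried by $\cY(\al)$.

In particular, the law $\varrho_n$ of $\Psi(x)$ under $\bP_{t_n,\al_n}$
tends to $\delta_{\xi(\al)}$. The function $p_t(\Phi)$ is a function of
$\Psi$. So Lemma \ref{lem.gen} and \eqref{eq.disint}, applied to
$M(\al_n)$, give
\[
\pr_*\bP_{t_n,\al_n}=\int_{\cP(\al_n)}m_{\al_n,\lambda}\,
\varrho_n(d\lambda).
\]
By Theorem \ref{thm.abg}, the right side tends to $m_{\al,\xi(\al)}$.
By part (i), the only measure on $\cY(\al)$ with this image is
$\bP_{0,\al}$. This proves \eqref{eq.seq}.

Finally, let $\al_n\to\al$. Using \eqref{eq.seq} for constant sequences,
choose $t_n\in(0,1/n)$ such that the Prokhorov distance between
$\bP_{t_n,\al_n}$ and $\bP_{0,\al_n}$ is less than $1/n$. Then
\eqref{eq.seq} yields $\bP_{0,\al_n}\to\bP_{0,\al}$. Thus the map is
continuous on the compact set $[0,1]\times\fA^r$, and the uniform
convergence follows.
\end{proof}

\begin{remark}
Suppose $\xi(\al)=0$, and replace $p_{ts_i}$ in \eqref{eq.DS} by
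$\exp(-S_i/t)$, where $S_i\ge0$ is a continuous class function vanishing
exactly at $e$. A convolution of class functions is a class function, so
the same proof gives the same limit $\bP_{0,\al}$. This covers the Manton
action and the Wilson action of a faithful representation.
\end{remark}

\section{Estimate near the singular strata}\label{sec.sing}

In this section and the next, $\nu_n$ and $\lambda$ are as in Theorem
\ref{thm.cond} (i). Since $M$ is compact, we may pass to a subsequence
and assume $\nu_n\to\nu$. The probability measure $\nu$ is carried by
$\Psi^{-1}(\lambda)$, and we must show that $\bar\nu=m_\lambda$.

The following inequality is the heart of the proof. Its constant does
not depend on the weight $\psi$.

\begin{lemma}\label{lem.key}
Let $W$ be a finite-dimensional unitary module of a compact Lie group
$H$, and suppose that $\mu^{-1}(0)\ne\{0\}$. For every Borel function
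$\psi\colon\fh\to[0,\infty]$ and $0<\delta<R$,
\begin{equation}\label{eq.key}
\int_{B_W(\delta)}\psi(\mu(w))\,dw\ \le\
\frac{\delta^2}{R^2}\int_{B_W(R)}\psi(\mu(w))\,dw .
\end{equation}
\end{lemma}

\begin{proof}
The statement compares two finite measures on $\fh$, so we may assume
that $\psi$ is smooth and finite.

Take $w_0\ne0$ with $\mu(w_0)=0$. By the Kempf--Ness theorem \cite{kn},
the orbit of $w_0$ under the complexification of the identity component
$H^0$ is closed. Invariant polynomials separate closed orbits, in
particular this one and $\{0\}$. Hence there is a nonzero
$H^0$-invariant holomorphic polynomial $P$ on $W$ that is homogeneous of
some degree $d\ge1$. For $\ve>0$ put
\[
f_\ve=\log(\ve+|P|^2).
\]
We use three properties of this smooth function.

First, $\nabla f_\ve$ is tangent to the fibers of $\mu$. Indeed,
invariance gives $dP_w(Xw)=0$ for $X\in\fh$. Since $dP_w$ is complex
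linear, $dP_w(iXw)=0$ too. By \eqref{eq.mu},
\[
d\la\mu,X\ra_w(\nabla f_\ve)=\la iXw,\nabla f_\ve\ra
=(df_\ve)_w(iXw)=0 .
\]
Second, $f_\ve$ is subharmonic. Third, Euler's identity gives its radial
derivative. Explicitly, in unitary coordinates,
\[
\Delta f_\ve=\frac{4\ve\sum_j|\partial P/\partial w_j|^2}{(\ve+|P|^2)^2}
\ge0,
\qquad
\la\nabla f_\ve,w\ra=\frac{2d\,|P|^2}{\ve+|P|^2}.
\]

Let $\zeta\in C_c^\infty((0,\infty))$ be nonnegative. The vector field
$\psi(\mu)\,\zeta(|w|^2)\nabla f_\ve$ has compact support, so its
divergence has integral zero. By the first property, no derivative of
$\psi$ appears, and we get
\[
4d\int_W\psi(\mu)\,\zeta'(|w|^2)\frac{|P|^2}{\ve+|P|^2}\,dw
=-\int_W\psi(\mu)\,\zeta(|w|^2)\,\Delta f_\ve\,dw\ \le\ 0 .
\]
Since $P\ne0$ almost everywhere, dominated convergence as
$\ve\searrow0$ yields
\[
\int_W\psi(\mu)\,\zeta'(|w|^2)\,dw\le0 .
\]
This says that the image of $\psi(\mu)\,dw$ under $w\mapsto|w|^2$ has a
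nonnegative distributional derivative on $(0,\infty)$. It has no atom at
$0$. So it has a nondecreasing density, whose mean over $(0,\delta^2)$ is
at most its mean over $(0,R^2)$. This is \eqref{eq.key}.
\end{proof}

\begin{remark}
The exponent $2$ is optimal, as the trivial group acting on
${\mathbb C}$ shows. The lemma is an analytic counterpart of the familiar
fact that multiplication by $P$ embeds each $H^0$-isotypic component of
the polynomials of degree $n$ into that of degree $n+d$.
\end{remark}

\begin{proposition}\label{pr.sing}
The measure $\bar\nu$ is carried by $M_\lambda^{\rm pr}$.
\end{proposition}

\begin{proof}
Let $y\in\Psi^{-1}(\lambda)$ be non-principal. After translating it by
$G$, we can apply Lemma \ref{lem.model}. By \eqref{eq.princ} we have
$\mu^{-1}(0)\ne\{0\}$. On $\cN$, the density of $\nu_n$ with respect to
$\Lambda$ is
\[
\varphi_n\bigl(q(u_\lambda(\eta+\mu(w)))\bigr).
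\]
For fixed $\eta$ this is a function of $\mu(w)$. Let
$\cN_\delta\subset\cN$ be the open set where $|w|<\delta$. Fubini's
theorem, Lemma \ref{lem.model} (iii) and Lemma \ref{lem.key} give
\[
\nu_n(\cN_\delta)\le C\frac{\delta^2}{R^2}\,\nu_n(\cN)
\le C\frac{\delta^2}{R^2},
\qquad C=\frac{\sup\rho}{\inf\rho},
\]
for every $n$. As $\cN_\delta$ is open, the same bound holds for $\nu$.
Letting $\delta\searrow0$, we obtain $\nu(\cN\cap\{w=0\})=0$.

For a closed subgroup $H$, let $E_H$ be the set of non-principal points
of $\Psi^{-1}(\lambda)$ whose stabilizer is conjugate to $H$.
If $y\in E_H$, then $E_H\cap\cN\subset\{w=0\}$. So every point of $E_H$
has a neighborhood that meets $E_H$ in a $\nu$-null set. Countably many
of these neighborhoods cover $E_H$, and therefore $\nu(E_H)=0$.
Since the compact manifold $M$ has finitely many orbit types, the
proposition follows.
\end{proof}

\section{Identification of the limit}\label{sec.ident}

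Let $y\in\Phi^{-1}(u_\lambda(0))$ be principal, and use Lemma
\ref{lem.model} at $y$. By \eqref{eq.princ},
\[
\cN\cap\Psi^{-1}(\lambda)=G/H\times B_V(R),\qquad
\cN\cap\Phi^{-1}(u_\lambda(0))=L/H\times B_V(R).
\]
Fix a smooth function $\beta\ge0$ with compact support in $[0,R^2)$ that
equals $1$ near $0$. For $\chi\in C_c^\infty(B_V(R))$, define a smooth
invariant function on $M$ by
\[
\tilde\chi[h,\eta,v,w]=\chi(v)\,\beta(|\eta|^2+|w|^2)
\quad\mbox{on $\cN$},\qquad
\tilde\chi=0\quad\mbox{elsewhere.}
\]

\begin{proposition}\label{pr.leb}
In the Darboux chart $B_V(R)$ of $M_\lambda^{\rm pr}$, the measure
$\bar\nu$ is a constant multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
We may assume $V\neq\{0\}$. Let $\chi_1,\chi_2\in C_c^\infty(B_V(R))$,
and let $X$ be the vector field of $\tilde\chi_1$ given by {\bf (c)}.
Its flow preserves $\Phi$ and, by {\bf (b)}, also $\Lambda$. So it
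preserves every $\nu_n$. Hence $\int X\tilde\chi_2\,d\nu_n=0$, and in the
limit
\begin{equation}\label{eq.inv}
\int X\tilde\chi_2\,d\nu=0 .
\end{equation}

Because its flow preserves $\Phi$, the field $X$ is tangent to
$L/H\times B_V(R)$. Restrict $\iota(X)\omega=d\tilde\chi_1$ to this
submanifold and use Lemma \ref{lem.model} (ii). We find that the
$V$-component of $X$ there is the Hamiltonian vector field $X_{\chi_1}$
of $\chi_1$ on $V$. By invariance,
$X\tilde\chi_2=(X_{\chi_1}\chi_2)(v)$ on $\cN\cap\Psi^{-1}(\lambda)$.

Now let $\chi_1$ agree with an arbitrary linear function near the support
of $\chi_2$. Then \eqref{eq.inv} says that every first order partial
derivative of $\chi_2$ has integral zero against $\bar\nu$. Thus all first
order distributional derivatives of $\bar\nu$ vanish on the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cond} {\rm (i)}]
By Proposition \ref{pr.leb}, the restriction of $\bar\nu$ to
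$M_\lambda^{\rm pr}$ has a locally constant density with respect to
symplectic volume. By {\bf (f)} this manifold is connected, so the density
is constant. By Proposition \ref{pr.sing} the total mass of this
restriction is one. Therefore $\bar\nu=m_\lambda$. Since this holds for
every convergent subsequence, the whole sequence $\bar\nu_n$ converges
to $m_\lambda$.
\end{proof}

The proofs of Theorems \ref{thm.main} and \ref{thm.abg} are now complete.
Once the limit measure is known, the partition function can be computed
in a single chart.

\begin{proof}[Proof of Theorem \ref{thm.Z}]
Take $M=M(\al)$ and $\lambda=0$, and let $y,H,V,W$ be as at the beginning
of this section. Here $L=G$. Counting dimensions in Lemma
\ref{lem.model} gives $\dim M=2\dim(G/H)+\dim V+\dim W$, that is,
\[
\kappa=2\dim H-\dim W .
\]
Choose $\chi\ge0$ with $\int\chi\,dv=1$. By Lemma \ref{lem.gen} and
Theorem \ref{thm.main},
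\begin{equation}\label{eq.ratio}
\lim_{t\searrow0}\frac1{Z_{t,\al}}\int\tilde\chi\,p_t(\Phi)\,d\sigma_\al
=\frac1{\Vol\cM(\al,0)} .
\end{equation}
By Lemma \ref{lem.model}, the integral in \eqref{eq.ratio} equals
\[
\frac{\vol(G/H)}{\Lambda(M)}\int
p_t\bigl(\exp(\eta+\mu(w))\bigr)\,\chi(v)\,\beta(|\eta|^2+|w|^2)\,
\rho(\eta,v,w)\,d\eta\,dv\,dw .
\]
Uniformly for $X$ in a small ball of $\fg$, we have
\[
p_t(\exp X)=\vol(G)\,(2\pi t)^{-\dim G/2}\,e^{-|X|^2/2t}
\bigl(1+O(|X|+t)\bigr)
\]
(see \cite[Chapter 5]{hsu}). We take $R$ so small that this applies.
Moreover $|\eta+\mu(w)|^2=|\eta|^2+|\mu(w)|^2$, and \eqref{eq.princ}
gives $|\mu(w)|\ge c_0|w|^2$ for some $c_0>0$.

Replace $\eta$ by $t^{1/2}\eta$ and $w$ by $t^{1/4}w$, and use dominated
convergence. Since $\rho(0,v,0)=1$, the integral in \eqref{eq.ratio} is
asymptotic to $c(\al)\,t^{-\kappa/4}$, where
\begin{equation}\label{eq.const}
c(\al)=\frac{\vol(G)\vol(G/H)}{(2\pi)^{\dim H/2}\,\Lambda(M(\al))}
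\int_We^{-|\mu(w)|^2/2}\,dw .
\end{equation}
The last integral is $1$ if $W=\{0\}$. Together with \eqref{eq.ratio},
this proves the theorem.
\end{proof}

If $H$ is finite, then $W=\{0\}$ by \eqref{eq.princ}. In that case
$\kappa=0$, and we recover the formula of \cite[Theorem 4.1]{amw}.

\appendix
\section{Groups that are not simply connected}\label{sec.app}

Let $G$ be any compact connected Lie group. Write $G=\tilde G/\Pi$ with
$\tilde G=K\times\R^d$, where $K$ is compact and simply connected and
$\Pi\cong\pi_1(G)$ is discrete and central. Let $T_0$ be the identity
component of the center of $G$. Given conjugacy classes $C_1,\dots,C_r$
of $G$, choose classes $\tilde C_j=C(\al_j)\times\{y_j\}$ of $\tilde G$
above them. Formula \eqref{eq.DS} defines a measure $\bP_t$, and Lemma
\ref{lem.gen} holds with the same proof.

Commutators in $G$ have canonical lifts to $K$. So $\Phi$ lifts to a map
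$\tilde\Phi\colon G^{2g}\times\prod_j\tilde C_j\to\tilde G$.
Up to a constant, the heat kernel of $G$ is the sum of the
$\Pi$-translates of the heat kernel $\tilde p_t$ of $\tilde G$. Hence
$\bP_t$ is proportional to the sum over $z\in\Pi$ of the images of
\begin{equation}\label{eq.sector}
\prod_{i=1}^k\tilde p_{ts_i}(\tilde l_i)\;dx\,
d\tilde l_1\cdots d\tilde l_{k-1},
\qquad\mbox{where }\ \tilde l_1\cdots\tilde l_k=\tilde\Phi(x)\,z .
\end{equation}
Let $\bP_t^z$ be the normalized image of \eqref{eq.sector} on $\cA$.
This is the Yang--Mills measure in the topological sector $z$. On a
closed surface, the sectors are the isomorphism classes of principal
$G$-bundles \cite{se97,le06}.

Write $z=(z_K,z_0)$, and put $y^z=z_0+\sum_jy_j\in\R^d$. Let $\al^z$ be
the boundary condition for $K$ obtained by appending the one-point class
$\{z_K\}$ to $\al$. The symbols $\bP_{t,\al^z}$, $Z_{t,\al^z}$ and
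$\xi(\al^z)$ refer to the group $K$ and to $r+1$ boundary circles, in the
coordinates of Section \ref{sec.gen}.

\begin{proposition}\label{pr.general}
{\rm (i)} For every $z\in\Pi$, as $t\searrow0$, the measure $\bP^z_t$
converges to the image on $\cA$ of
\[
\bP_{0,\al^z}\otimes(\mbox{Haar measure on }T_0^{2g})
\otimes\delta_{(s_1y^z,\dots,s_ky^z)} .
\]
The second factor gives the central parts of the $a_i,b_i$, and the third
gives those of the $\tilde l_i$. The convergence is uniform when the
$\tilde C_j$ range over a compact set.

\noindent
{\rm (ii)} Suppose that there is a flat connection with boundary classes
$C_1,\dots,C_r$. Then $\bP_t$ converges as well. Its limit is a convex
combination of the limits in {\rm (i)}, taken over the sectors with
$y^z=0$ and $\xi(\al^z)=0$ for which $\kappa$ is largest. The weights are
proportional to $c(\al^z)\Vol\cM(\al^z,0)$.
\end{proposition}

\begin{proof}
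The finite covering $K\times T_0\to G$ sends Haar measure to Haar measure,
so we may take $a_i,b_i\in K\times T_0$. The splitting of the Lie algebra
of $K\times\R^d$ is orthogonal, so $\tilde p_t$ is a product. Therefore
\eqref{eq.sector}, after normalization and modulo conjugation, is the
product of three measures. The first is $\bP_{t,\al^z}$, and the second is
Haar measure on $T_0^{2g}$. The third is the law of $k$ independent
centered Gaussian vectors in $\R^d$, with covariances $ts_i\,{\rm Id}$,
conditioned to have sum $y^z$. These vectors have means $s_iy^z$ and
covariances $O(t)$. Now (i) follows from Theorem \ref{thm.main}.

Up to a factor independent of $z$, the total mass of \eqref{eq.sector} is
\[
Z_{t,\al^z}\,e^{-|y^z|^2/2t}.
\]
The image of $\Pi$ in $\R^d$ is a lattice, and the projection has finite
kernel. Also $Z_{t,\al^z}=O(t^{-\dim K/2})$. So the terms with
$y^z\neq0$ have an exponentially small sum. By \eqref{eq.var}, so do the
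finitely many terms with $y^z=0$ and $\xi(\al^z)\ne0$. Lifting the
holonomies of a flat connection shows that some $z$ has $y^z=0$ and
$\xi(\al^z)=0$. Theorem \ref{thm.Z} gives the asymptotic masses of these
finitely many sectors, and (ii) follows.
\end{proof}

\end{document}
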